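\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dt}{\,\mathrm{d}t}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the irrationality of $\zeta_2(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Lai, Sprang and Zudilin that the $2$-adic zeta value $\zeta_2(5)$ is irrational, with irrationality measure at most $(16\log2)/(8\log2-5)$. We use their linear forms, but no recurrence and no hypergeometric transformation: both the denominators and the non-vanishing are read off from Lucas' congruence. As a supplement, we prove their conjecture on the denominators of these forms.
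\end{abstract}

\section{Introduction}

Ap\'ery's theorem $\zeta(3)\notin\Q$ \cite{Ape} acquired $p$-adic companions when Calegari \cite{Cal} proved that $\zeta_2(3)$ and $\zeta_3(3)$ are irrational; Beukers \cite{Beu} later recovered these results through Pad\'e approximation. The irrationality of $\zeta_2(5)$ is due to Calegari, Dimitrov and Tang, whose arithmetic holonomy bounds also supply an effective irrationality measure \cite[Theorem~5.2]{CDT}. Lai, Sprang and Zudilin \cite{LSZ} found a second proof, based on explicit linear forms in $1$ and $\zeta_2(5)$. More recently, the determinant method that Fauzan \cite{Fau} introduced for $\zeta(5)$ has been applied to $\zeta_2(7)$ by Kilani \cite{Kil}.

Two steps of \cite{LSZ} are demanding. The non-vanishing and the growth of the linear forms are deduced from a recurrence, whose proof rests on a certificate produced by Zeilberger's algorithm. The denominators are reduced from the obvious size $e^{6n}$ to $e^{5n}$ by the method of Krattenthaler and Rivoal \cite{KR}: Andrews' transformation turns a very-well-poised ${}_{13}F_{12}$ series into a quadruple sum, whose terms are then examined case by case.

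The purpose of this note is to dispense with both steps. We keep the linear forms of \cite{LSZ} and write their coefficients as sums over $k+l=n$. By Lucas' congruence, the part of the constant term with denominator $p^6$ splits into a product of two sums. One of them changes sign under $k\leftrightarrow l$, so it is zero (Lemma~\ref{lem:five}). The same congruence shows that the forms of indices $p-1$ and $p$ are not proportional (Lemma~\ref{lem:det}), and the primes are dense enough for this to give the full measure. Apart from the existence of the Volkenborn integral and Cauchy's inequality, we quote only Lucas' congruence and the prime number theorem.

The tools have well-known precedents. The symmetry $k\leftrightarrow l$ is the one with which Ball and Rivoal \cite{BR} eliminate even zeta values. Gessel \cite{Ges} split the Ap\'ery numbers modulo $p$ by Lucas' congruence. Non-vanishing by means of an auxiliary prime comes from Lai and Sprang \cite{LS}. Our $2$-adic estimate is a direct version of those in \cite{Spr,Lai,LSZ}.

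We thus obtain the main theorem of \cite{LSZ} in full.

\begin{theorem}\label{main}
We have $\zeta_2(5)\notin\Q$ and
\[
\mu(\zeta_2(5))\le\frac{16\log2}{8\log2-5}=20.342651\dotsc.
\]
\end{theorem}

\section{Preliminaries}

\subsection{Irrationality measure}

For $\xi\in\Q_2$, the \emph{irrationality measure} $\mu(\xi)$ is the supremum of all $\mu$ for which
$0<|\xi-A/B|_2<\max\{|A|,B\}^{-\mu}$
has infinitely many solutions $(A,B)\in\Z\times\Z_{>0}$. The following is a standard criterion (compare \cite[Lemme~3.2]{Bel}), except that non-vanishing is assumed only at prime indices.

\begin{lemma}\label{lem:criterion}
Let $\xi\in\Q_2$ and $\alpha>\beta>0$. Suppose that integers $P_n,Q_n$ satisfy
\[
|Q_n\xi-P_n|_2\le e^{-\alpha n}\quad\text{and}\quad |P_n|+|Q_n|\le e^{\beta n}
\]
for all large $n$, and $P_pQ_{p-1}\ne P_{p-1}Q_p$ for all large primes $p$. Then $\xi\notin\Q$ and $\mu(\xi)\le\alpha/(\alpha-\beta)$.
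\end{lemma}

\begin{proof}
Take $(A,B)\in\Z\times\Z_{>0}$ with $T=\max\{|A|,B\}$ large, and let $p$ be the least prime with $e^{(\alpha-\beta)(p-1)}>T$. By the prime number theorem, $p\sim(\log T)/(\alpha-\beta)$. For some $n\in\{p-1,p\}$ the integer
\[
E=AQ_n-BP_n=B(Q_n\xi-P_n)-BQ_n(\xi-A/B)
\]
is non-zero, so that
\[
|E|_2\ge|E|^{-1}\ge T^{-1}e^{-\beta n}>e^{-\alpha n}\ge|B(Q_n\xi-P_n)|_2.
\]
Hence $|\xi-A/B|_2\ge|E|_2>e^{-\alpha p}=T^{-\alpha/(\alpha-\beta)+o(1)}$. This bounds $\mu(\xi)$. It also excludes $\xi\in\Q$, because $A$ and $B$ need not be coprime.
\end{proof}

\subsection{Volkenborn integrals}

If $f\in\Q(t)$ has no pole in $\Z_2$, then the $2$-adic limit
\[
\int_{\Z_2}f(t)\dt:=\lim_{N\to\infty}I_N(f),\quad\text{where}\quad I_N(f)=\frac1{2^N}\sum_{m=0}^{2^N-1}f(m),
\]
exists \cite[p.~264]{Rob}; this is the \emph{Volkenborn integral} of $f$. We only need it on the ring
\[
\mathcal O=\bigl\{U/(1+2V):U,V\in\Z[t]\bigr\},
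\]
which is closed under differentiation and under the substitutions $t\mapsto m+Mt$ with $m,M\in\Z$.

\begin{lemma}\label{lem:volk}
Let $f\in\mathcal O$ and $k\in\Z_{\ge0}$, and let $M$ be a power of $2$. Then
\begin{enumerate}
\item[\textup{(a)}] $\int_{\Z_2}f(t)\dt\in\frac12\Z_2$\textup;
\item[\textup{(b)}] $\int_{\Z_2}f(t+k)\dt=\int_{\Z_2}f(t)\dt+\sum_{j=0}^{k-1}f'(j)$\textup;
\item[\textup{(c)}] $\int_{\Z_2}f(t)\dt=\frac1M\sum_{m=0}^{M-1}\int_{\Z_2}f(m+Mt)\dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in\Z$, the quotient $\delta_N(m)=(f(m+2^N)-f(m))/2^N$ lies in $\Z_2$ and tends to $f'(m)$ as $N\to\infty$. Part~(a) follows from $I_0(f)=f(0)\in\Z_2$ and $I_{N+1}(f)-I_N(f)=\frac12\sum_{m=0}^{2^N-1}\delta_N(m)$. Part~(b) follows from $I_N(f(t+k))-I_N(f)=\sum_{j=0}^{k-1}\delta_N(j)$. For~(c), split the sum $I_N(f)$ into residue classes modulo $M$.
\end{proof}

\subsection{The $2$-adic zeta value}

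As in \cite{LSZ}, $\zeta_2(5)$ denotes the value at $5$ of the Kubota--Leopoldt $2$-adic $L$-function of the trivial character (see \cite[Chap.~11]{Coh}). Written out, the definition is
\begin{equation}\label{eq:zeta}
\zeta_2(5)=\frac14\lim_{N\to\infty}\frac1{2^N}\sum_{\substack{0<j<2^N\\ j\text{ odd}}}\frac1{j^4}
=\frac18\int_{\Z_2}\frac{\dt}{(2t+1)^4}.
\end{equation}

\section{Rational functions and linear forms}

In this section we recall the linear forms of \cite[Section~3]{LSZ} and put their coefficients into a convenient shape. We write $(t)_n=t(t+1)\dotsb(t+n-1)$, and $[x^j]F$ for the coefficient of $x^j$ in the Taylor series of $F$ at $x=0$. The indices $k,l$ are always non-negative integers.

\begin{definition}
For $n\in\Z_{>0}$, let
\[
R_n(t)=2^{8n}(2t+n)\frac{(t+\frac12)_n^4}{(t)_{n+1}^4}
\quad\text{and}\quad
S_n=-\int_{\Z_2}R_n'\bigl(t+\tfrac12\bigr)\dt.
\]
\end{definition}

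The coefficients of $S_n$ are built from the rational functions
\begin{gather}
C_k(x)=2^k\prod_{j=1}^k\frac{2j-1+2x}{j+x}
=\binom{2k}k\prod_{j=1}^k\frac{1+2x/(2j-1)}{1+x/j},\label{eq:C}\\
H_k(x)=\sum_{j=1}^k\frac1{(2j-1+2x)^3},\qquad
W_{k,l}(x)=(k-l+2x)\,C_k(x)^4\,C_l(-x)^4,\notag
\end{gather}
where $C_0=1$ and $H_0=0$.

\begin{lemma}\label{lem:forms}
We have $S_n=384\,b_n\zeta_2(5)-16\,a_n$, where
\begin{equation}\label{eq:ab}
a_n=[x^3]\sum_{k+l=n}W_{k,l}(x)H_k(x)
\quad\text{and}\quad
b_n=[x]\sum_{k+l=n}W_{k,l}(x).
\end{equation}
\end{lemma}

\begin{proof}
For $k+l=n$ and $t=-k-x$ we have
\[
(t+\tfrac12)_n=\pm(\tfrac12+x)_k(\tfrac12-x)_l
\quad\text{and}\quad
(t)_{n+1}=\pm x\,(1+x)_k(1-x)_l,
\]
so $R_n(-k-x)=-x^{-4}W_{k,l}(x)$. This determines the polar part of $R_n$ at $-k$. Since $R_n(t)=O(t^{-3})$ at infinity, the partial-fraction decomposition is
\begin{equation}\label{eq:pf}
R_n(t)=[x^3]\sum_{k+l=n}\frac{W_{k,l}(x)}{t+k+x}.
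\end{equation}
The sum $\sum_{k+l=n}W_{k,l}(x)$ is odd, because $W_{l,k}(-x)=-W_{k,l}(x)$. By \eqref{eq:pf}, its coefficient of $x^3$ is $\lim_{t\to\infty}tR_n(t)=0$. The sum is therefore $b_nx+O(x^5)$.

Put $Z(x)=\int_{\Z_2}(2t+1+2x)^{-2}\dt$, where power series in $x$ are integrated coefficientwise. By \eqref{eq:zeta}, $[x^2]Z=96\,\zeta_2(5)$. Now \eqref{eq:pf} and Lemma~\ref{lem:volk}(b) give
\begin{align*}
S_n&=4\,[x^3]\sum_{k+l=n}W_{k,l}(x)\int_{\Z_2}\frac{\dt}{(2t+2k+1+2x)^2}\\
&=4\,[x^3]\sum_{k+l=n}W_{k,l}(x)\bigl(Z(x)-4H_k(x)\bigr)
=384\,b_n\zeta_2(5)-16\,a_n.\qedhere
\end{align*}
\end{proof}

\section{Arithmetic properties}

We bound the denominators of $a_n$ and $b_n$ by rescaling the variable: for any integer $c$,
\begin{equation}\label{eq:scale}
c^6a_n=[x^3]\sum_{k+l=n}W_{k,l}(cx)\cdot c^3H_k(cx)
\quad\text{and}\quad
c\,b_n=[x]\sum_{k+l=n}W_{k,l}(cx).
\end{equation}
Let $d_n=\operatorname{lcm}(1,2,\dots,n)$. We begin with two crude bounds.

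\begin{lemma}\label{lem:crude}
\textup{(a)} The numbers $d_{2n}^6a_n$ and $d_{2n}b_n$ are integers.

\textup{(b)} If $p$ is a prime and $k,l<p$, then $W_{k,l}$ and $W_{k,l}H_k$ lie in $\Z_p[[x]]$. In particular, $a_n,b_n\in\Z_p$ for $p>n$.
\end{lemma}

\begin{proof}
For $c=d_{2n}$ and $k\le n$, the series $C_k(\pm cx)$ and $c^3H_k(cx)$ lie in $\Z[[x]]$, by the second product in \eqref{eq:C} and the definition of $H_k$. So (a) follows from \eqref{eq:scale}. For (b), use the first product in \eqref{eq:C}: the factors $j\pm x$ with $0<j<p$ are units of $\Z_p[[x]]$, and each denominator in $H_k$ divides the numerator of $C_k^4$.
\end{proof}

For the next two lemmas, fix an odd prime $p$. Write $k=k_1p+k_0$ with $0\le k_0<p$, and likewise for other non-negative integers. Lucas' congruence states that $\binom mk\equiv\binom{m_1}{k_1}\binom{m_0}{k_0}$ modulo $p$. It extends to our series as follows.

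\begin{lemma}\label{lem:lucas}
Let $2k<p^2$. Then $C_k(px)$ and $p^3H_k(px)$ lie in $\Z_p[[x]]$. If $k_0>p/2$, then $C_k(px)\equiv0\pmod p$. If $k_0<p/2$, then
\[
C_k(px)\equiv\binom{2k_0}{k_0}C_{k_1}(x)
\quad\text{and}\quad
p^3H_k(px)\equiv H_{k_1}(x)\pmod p.
\]
\end{lemma}

\begin{proof}
We use the second product in \eqref{eq:C}. Integrality holds because none of $1,\dots,2k$ is divisible by $p^2$. If $k_0>p/2$, then $p\mid\binom{2k}k$ by Lucas' congruence.

If $k_0<p/2$, then $\binom{2k}k\equiv\binom{2k_0}{k_0}\binom{2k_1}{k_1}$. The factor $1+px/j$ is congruent to $1$ unless $j=ip$ with $1\le i\le k_1$, in which case it equals $1+x/i$. The factor $1+2px/(2j-1)$ is congruent to $1$, and the term $p^3/(2j-1+2px)^3$ to $0$, unless $2j-1=(2i-1)p$. Here again $i$ runs from $1$ to $k_1$, since $k_0<p/2$, and the two expressions become $1+2x/(2i-1)$ and $1/(2i-1+2x)^3$. What remains are exactly the factors of $C_{k_1}(x)$ and the terms of $H_{k_1}(x)$.
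\end{proof}

The following estimate is the one for which \cite[Lemma~5.3]{LSZ} uses Andrews' transformation.

\begin{lemma}\label{lem:five}
If $p>\sqrt{2n}$, then $v_p(a_n)\ge-5$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale},
\[
p^6a_n=[x^3]\sum_{k+l=n}(k-l+2px)\,C_k(px)^4\,C_l(-px)^4\cdot p^3H_k(px).
\]
By Lemma~\ref{lem:lucas}, every term lies in $\Z_p[[x]]$, and only those with $k_0,l_0<p/2$ survive modulo $p$. For such pairs there is no carry, so $k+l=n$ is equivalent to $k_0+l_0=n_0$ and $k_1+l_1=n_1$. Hence, modulo $p$,
\[
p^6a_n\equiv
\Biggl(\sum_{\substack{k_0+l_0=n_0\\k_0,\,l_0<p/2}}(k_0-l_0)\binom{2k_0}{k_0}^4\binom{2l_0}{l_0}^4\Biggr)
\cdot[x^3]\!\!\sum_{k_1+l_1=n_1}\!\!C_{k_1}(x)^4C_{l_1}(-x)^4H_{k_1}(x).
\]
The first sum changes sign when $k_0$ and $l_0$ are interchanged, so it is zero.
\end{proof}

\begin{lemma}\label{lem:D}
There are positive integers $D_n=e^{5n+o(n)}$ such that $D_na_n,D_nb_n\in\Z$ for all $n\ge2$.
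\end{lemma}

\begin{proof}
Take $D_n=d_n^5\prod_{p\le\sqrt{2n}}p^{6v_p(d_{2n})}$. Lemma~\ref{lem:crude} covers the primes $p\le\sqrt{2n}$ and $p>n$. For the others, $v_p(a_n)\ge-5$ by Lemma~\ref{lem:five} and $v_p(b_n)\ge-1$ by Lemma~\ref{lem:crude}(a). The product over $p$ is at most $(2n)^{6\sqrt{2n}}=e^{o(n)}$, and $d_n=e^{n+o(n)}$ by the prime number theorem.
\end{proof}

\section{Non-vanishing at prime indices}

For $n=p$ and $n=p-1$, a single term of \eqref{eq:ab} decides the valuation that we need.

\begin{lemma}\label{lem:det}
For every odd prime $p$, we have $a_pb_{p-1}\ne a_{p-1}b_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crude}, $v_p(a_{p-1}b_p)\ge-1$. So it suffices to show that $v_p(a_p)=-5$ and $v_p(b_{p-1})=0$.

In the sum for $a_p$, the term with $k=0$ is zero, and those with $0<k<p$ are $p$-integral by Lemma~\ref{lem:crude}(b). Rescaling the term with $k=p$ and applying Lemma~\ref{lem:lucas}, we get
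\[
p^5a_p\equiv[x^3]\,(1+2x)\,C_p(px)^4\,p^3H_p(px)
\equiv[x^3]\,\frac{16(1+2x)^2}{(1+x)^4}=64\pmod p.
\]

Now let $k+l=p-1$. If $k$ or $l$ exceeds $p/2$, then the first product in \eqref{eq:C} shows that $W_{k,l}\in(p\pm2x)^4\,\Z_p[[x]]$, whence $[x]W_{k,l}\equiv0\pmod p$. Only the term with $k=l=(p-1)/2$ remains, and so
\[
b_{p-1}\equiv2\binom{p-1}{(p-1)/2}^8\not\equiv0\pmod p.\qedhere
\]
\end{proof}

\section{Asymptotic estimates}

\begin{lemma}\label{lem:arch}
As $n\to\infty$, we have $|a_n|+|b_n|=O(n^22^{8n})$.
\end{lemma}

\begin{proof}
For complex $x$ with $|x|\le\frac14$ and $j\ge1$ we have $|j-\frac12+x|\le|j+x|$. On this disc, therefore, $|C_k(x)|\le4^k$ and $|W_{k,l}(x)|\le(n+1)2^{8n}$ for $k+l=n$, while $|H_k(x)|\le\sum_{j\ge1}(2j-\frac32)^{-3}<\infty$. Apply Cauchy's inequality to \eqref{eq:ab}.
\end{proof}

\begin{lemma}\label{lem:2adic}
As $n\to\infty$, we have $v_2(S_n)\ge16n-O(\log n)$.
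\end{lemma}

\begin{proof}
Write
\[
R_n\bigl(t+\tfrac12\bigr)=2^{12n}\,(t+1)_n^4\,g(t),
\quad\text{where}\quad
g(t)=\frac{16(2t+n+1)}{\prod_{j=0}^n(2t+2j+1)^4}\in\mathcal O.
\]
Let $M$ be the largest power of $2$ not exceeding $n$, and let $m\in\Z$. Whenever $2^i\le n$, at least $\lfloor n/2^i\rfloor$ of the $n$ factors of $(m+Mt+1)_n$ are divisible by $2^i$ in $\Z[t]$. Their product is thus divisible by $2^s$, where $s=\sum_{i\ge1}\lfloor n/2^i\rfloor=n-O(\log n)$. Consequently
\[
R_n\bigl(m+Mt+\tfrac12\bigr)=2^{12n+4s}f_m(t)\quad\text{with}\quad f_m\in\mathcal O.
\]
Differentiating this and using parts (c) and (a) of Lemma~\ref{lem:volk}, we obtain
\[
S_n=-\frac{2^{12n+4s}}{M^2}\sum_{m=0}^{M-1}\int_{\Z_2}f_m'(t)\dt\in\frac{2^{12n+4s}}{2M^2}\,\Z_2.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Since $8\log2>5$, we can choose $\alpha$ and $\beta$ with
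\[
8\log2+5<\beta<\alpha<16\log2.
\]
By Lemma~\ref{lem:D}, the numbers $P_n=16D_na_n$ and $Q_n=384D_nb_n$ are integers. For large $n$, Lemmas~\ref{lem:forms} and~\ref{lem:2adic} give
\[
|Q_n\zeta_2(5)-P_n|_2=|D_nS_n|_2\le e^{-\alpha n},
\]
and Lemmas~\ref{lem:D} and~\ref{lem:arch} give $|P_n|+|Q_n|\le e^{\beta n}$. By Lemma~\ref{lem:det}, $P_pQ_{p-1}\ne P_{p-1}Q_p$ for every odd prime $p$. Lemma~\ref{lem:criterion} now shows that $\zeta_2(5)$ is irrational and that $\mu(\zeta_2(5))\le\alpha/(\alpha-\beta)$. It remains to let $\alpha\to16\log2$ and $\beta\to8\log2+5$.
\end{proof}

\section{Final remarks}

Nothing in this section is needed for Theorem~\ref{main}. In \cite{LSZ} the constant term $-16a_n$ of $S_n$ is called $\rho_{n,0}$, and the inclusion $d_n^5\rho_{n,0}\in\Z$ is conjectured on numerical evidence \cite[Eq.~(5.1)]{LSZ}. Lemma~\ref{lem:five} misses this only at the small primes. They too can be reached if we run the same argument at roots of unity instead of modulo $p$, a device familiar from the $q$-Lucas theorem and from the work of Guo and Zudilin \cite{GZ} on supercongruences.

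\begin{proposition}
For every $n\in\Z_{>0}$ we have $8d_n^5a_n\in\Z$, and hence $d_n^5\rho_{n,0}\in\Z$.
\end{proposition}

\begin{proof}
Write $\langle y\rangle=y-y^{-1}$ and define
\begin{gather*}
\mathcal C_k(q,w)=\frac{\prod_{j=1}^{2k}\langle q^jw^2\rangle}{\prod_{j=1}^k\langle q^jw\rangle^2},
\qquad
\mathcal H_k(q,w)=\sum_{j=1}^k\frac1{\langle q^{2j-1}w^2\rangle^3},\\
\mathcal A(q,w)=\sum_{k+l=n}\langle q^{k-l}w^2\rangle\,\mathcal C_k(q,w)^4\,\mathcal C_l(q,w^{-1})^4\,\mathcal H_k(q,w).
\end{gather*}
Put $a(q)=[z^3]\mathcal A(q,1+z)$. The denominators in $\mathcal H_k$ divide the numerator of $\mathcal C_k^4$. Hence $a(q)$ is a polynomial in $\Z[q]$ divided by a power of the monic polynomial $q\prod_{j=1}^n(q^{2j}-1)$.

Let $\eta\in\mathbb C$ be such that $\eta^2$ has exact order $m\le n$. Set $q=\eta e^h$ and $w=1+hx$, and let $h\to0$, taking limits coefficientwise in $\mathbb C[[x]]$. For $j,c\in\Z$,
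\[
\langle q^jw^c\rangle\to\langle\eta^j\rangle\ne0\quad\text{if }m\nmid j,
\qquad
h^{-1}\langle q^jw^c\rangle\to2\eta^j(j+cx)\quad\text{if }m\mid j.
\]
Moreover $\eta^m=\pm1$, so $\langle\eta^{j+m}\rangle=\eta^m\langle\eta^j\rangle$. Now write $k=k_1m+k_0$ with $0\le k_0<m$, and likewise for $l$ and $n$. In $\mathcal C_k$, exactly $\lfloor2k/m\rfloor$ factors of the numerator and $2k_1$ factors of the denominator tend to zero. Thus $\mathcal C_k(q,w^{\pm1})\to0$ if $k_0\ge m/2$. If $k_0<m/2$, then the identity $C_k(x)=(1+2x)_{2k}/(1+x)_k^2$ gives
\[
\mathcal C_k(q,w^{\pm1})^4\to\gamma_{k_0}\,C_{k_1}(\pm x/m)^4,
\quad\text{where}\quad\gamma_{k_0}=\mathcal C_{k_0}(\eta,1)^4.
\]
The series $h^3\mathcal H_k$ always has a limit, and for $k_0<m/2$ this limit depends on $k$ only through $k_1$. Finally, $\langle q^{k-l}w^2\rangle\to\eta^{m(k_1-l_1)}\langle\eta^{k_0-l_0}\rangle$. As in Lemma~\ref{lem:five}, the limit of $h^3\mathcal A$ splits into a product of two sums, one of which is
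\[
\sum_{\substack{k_0+l_0=n_0\\k_0,\,l_0<m/2}}\langle\eta^{k_0-l_0}\rangle\,\gamma_{k_0}\gamma_{l_0}=0.
\]
So $h^6a(\eta e^h)=[x^3]\,h^3\mathcal A\to0$, which means that $a(q)$ has a pole of order at most $5$ at $\eta$.

Let $\Phi_m$ be the $m$th cyclotomic polynomial. We have shown that $L(q)=a(q)\prod_{m=1}^n\Phi_m(q^2)^5$ is a Laurent polynomial. Its coefficients are integers, because the denominator found above is monic. For $\eta=1$ the same limits give $h^2\mathcal A\to\frac14\sum_{k+l=n}W_{k,l}H_k$, and so $h^5a(e^h)\to a_n/4$. Since $\Phi_1(e^{2h})\sim2h$ and $\prod_{m=2}^n\Phi_m(1)=d_n$, we conclude that $8d_n^5a_n=L(1)\in\Z$.
\end{proof}

\end{document}
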